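\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\He}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Chernoff and Ingham on the Heisenberg group]
{Short proofs of the theorems of Chernoff and Ingham on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heisenberg group, sublaplacian, Carleman's condition, Chernoff's theorem, Ingham's theorem}
\subjclass[2020]{Primary: 43A80. Secondary: 22E25, 26E10, 44A60}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Chernoff and Ingham type obtained by Bagchi, Ganguly, Sarkar and Thangavelu on the Heisenberg group. The proofs do not need the symmetry that those authors imposed on the function.
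\end{abstract}
\maketitle

\section{Introduction}

If a nonzero function vanishes on an open set, its Fourier transform cannot be too small at infinity. On the real line the borderline was located by Ingham \cite{I}. Throughout the paper, $\Theta:[0,\infty)\to[0,\infty)$ is a nonincreasing function that tends to $0$ at infinity, and
$$ I(\Theta)=\int_1^\infty \frac{\Theta(t)}{t}\,dt .$$

\begin{thm}[Ingham]
The bound $|\wh f(y)|\le Ce^{-|y|\Theta(|y|)}$ holds for some nonzero $f\in C_c(\R)$ exactly when $I(\Theta)<\infty$.
\end{thm}

On the Heisenberg group $\He^n=\C^n\times\R$ the Fourier transform $\wh f(\lambda)$ is an operator on $L^2(\R^n)$. Bhowmik, Ray and Sen \cite{BRS} proved a version of Ingham's theorem for its Hilbert--Schmidt norm. Bagchi, Ganguly, Sarkar and Thangavelu \cite{BGST1} compared it instead with the Hermite operator $H(\lambda)=-\Delta+\lambda^2|\xi|^2$, through the condition
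\begin{equation}\label{decay}
\wh f(\lambda)^*\wh f(\lambda)\le C\,e^{-2\sqrt{H(\lambda)}\,\Theta(\sqrt{H(\lambda)})},\qquad \lambda\ne0 .
\end{equation}
Our aim is a short proof of their theorem, in the following stronger form.

\begin{thm}\label{ingham}
\begin{enumerate}
\item[(a)] If $I(\Theta)<\infty$, then some nonzero $f\in C_c^\infty(\He^n)$ satisfies \eqref{decay}.
\item[(b)] If $I(\Theta)=\infty$, and $f\in L^1(\He^n)+L^2(\He^n)$ satisfies \eqref{decay} for almost every $\lambda$ and vanishes on a nonempty open set, then $f=0$.
\end{enumerate}
\end{thm}

Theorem 1.3 of \cite{BGST1} consists of (a), with $f$ continuous, and of (b) for functions that vanish near $0$ and satisfy
\begin{equation}\label{extra}
f(z,t)=f\big((|z|^4+t^2)^{1/4}\,z/|z|,\,0\big).
\end{equation}
Ganguly and Thangavelu \cite{GT} dropped \eqref{extra} at the price of a further factor $e^{-2|\lambda|\Theta(|\lambda|)}$ in \eqref{decay}. In \cite{BGST2}, \eqref{extra} is replaced by the assumption that each Fourier transform of $f$ in the central variable vanishes on an open subset of $\C^n$. This covers compactly supported $f$. The unrestricted statement (b) is conjectured in \cite{BGST1,BGST2}.

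Results like (b) usually come from a theorem of Chernoff \cite{C} on the iterates of the Laplacian on $\R^n$, or from one of its analogues. We follow the same route, with the sublaplacian $\Ls$ of $\He^n$.

\begin{thm}\label{chernoff}
Let $f\in C^\infty(\He^n)$ satisfy $\Ls^mf\in L^2(\He^n)$ for all $m\ge0$ and
$$\sum_{m=1}^\infty\|\Ls^mf\|_2^{-1/(2m)}=\infty .$$
If the Taylor series of $f$ at $0$ is zero, then $f=0$.
\end{thm}

With the added hypothesis \eqref{extra}, this is Theorem 1.5 of \cite{BGST1}. Removing the hypothesis is posed as an open problem in \cite{GT}. We know of no earlier proof of Theorem \ref{chernoff} or of Theorem \ref{ingham}(b) in this generality.

The proof of Theorem \ref{chernoff} runs as follows. Differentiate the inversion formula for $\Ls^mf$ at the origin, $k$ times along a line. For fixed $k$ the resulting numbers are the moments of a complex measure on the spectrum of $\Ls$. They all vanish, so by Carleman's criterion the measure is zero. On a bounded part of the spectrum the Taylor series in $k$ can be summed, and it follows that $f$ vanishes on the line. This argument replaces the Sobolev spaces and Stieltjes vectors of \cite{BGST1}, the spherical means of \cite{GT}, and the spherical harmonics and Hecke--Bochner identity of \cite{BGST2}. For Theorem \ref{ingham}(a) we convolve smooth bumps rather than indicator functions. One integration by parts then replaces the asymptotics of Laguerre functions, and weak compactness replaces the convergence estimates of \cite{BGST1}.

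Several ingredients are borrowed. Carleman's moment condition was applied to theorems of Chernoff type by Bhowmik, Pusti and Ray \cite{BPR}, and then in \cite{GT}. Vanishing at a single point is treated for symmetric spaces in \cite{GMT,S} and for compact groups in \cite{BP}; the last paper also differentiates the inversion formula along one-parameter subgroups. Lemma \ref{entire} is a quantitative form of the familiar fact that Hermite functions are entire vectors (see \cite{G} for this notion). The use of infinite convolutions is classical, and we choose the radii essentially as in \cite{BGST1}. From that paper we also take the passage to even powers of $\Ls$ in Section 3, and the smoothing and the splitting at $m^4$ in Section 4.3. No result of these papers is used in our proofs.

Section 2 fixes the notation and states the classical facts that we need. Theorem \ref{chernoff} is proved in Section 3 and Theorem \ref{ingham} in Section 4.

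\section{Preliminaries}

Unless another source is named, the facts about $\He^n$ quoted here can be found in \cite[Chapter 2]{T}. We put $\N=\{0,1,2,\dots\}$ and write $\|\cdot\|$ for the norm of $L^2(\R^n)$.

\subsection{The group and its Fourier transform}
The product in $\He^n$ is
$$(z,t)(w,s)=\big(z+w,\,t+s+\tfrac12\Im(z\cdot\bar w)\big),$$
and Lebesgue measure is left and right invariant. For $x=(z,t)$, the line $r\mapsto rx=(rz,rt)$ is a one-parameter subgroup. The boxes $B_r=\{|z|\le r,\ |t|\le r^2\}$ satisfy $B_r^{-1}=B_r$ and $B_rB_s\subset B_{r+s}$.

For $\lambda\ne0$ and $z=a+ib$, the Schr\"odinger representation on $L^2(\R^n)$ and the Fourier transform are given by
$$\pi_\lambda(z,t)\varphi(\xi)=e^{i\lambda(t+a\cdot\xi+\frac12a\cdot b)}\varphi(\xi+b),\qquad \wh f(\lambda)=\int_{\He^n}f(x)\pi_\lambda(x)\,dx .$$
Thus $\|\wh f(\lambda)\|_{\rm op}\le\|f\|_1$. The transform of $f*g(x)=\int f(y)g(y^{-1}x)\,dy$ is $\wh f(\lambda)\wh g(\lambda)$. The same formulas hold for finite measures.

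\subsection{Hermite functions and the inversion formula}
The scaled Hermite functions $\Phi_\alpha^\lambda$, $\alpha\in\N^n$, form an orthonormal basis of eigenfunctions of $H(\lambda)$, with eigenvalues $(2|\alpha|+n)|\lambda|$. We regard
$$\Phi=\Phi_\alpha^\lambda,\qquad h=(2|\alpha|+n)|\lambda|,\qquad \wt f=\wh f(\lambda)\Phi_\alpha^\lambda$$
as functions of $(\lambda,\alpha)\in(\R\setminus\{0\})\times\N^n$. On this space let $\omega$ be the product of $(2\pi)^{-n-1}|\lambda|^nd\lambda$ and counting measure. Rescaling $\lambda$ for each $\alpha$ gives, for $G\ge0$,
\begin{equation}\label{weyl}
\int G(h)\,d\omega=c_n\int_0^\infty G(s)s^n\,ds,
\end{equation}
where $c_n=2(2\pi)^{-n-1}\sum_\alpha(2|\alpha|+n)^{-n-1}<\infty$.

Plancherel's theorem extends the Fourier transform to $L^2(\He^n)$ and reads $\langle f,g\rangle=\int\langle\wt f,\wt g\rangle\,d\omega$. Take $g\in C_c(\He^n)$ and apply Fubini's theorem. We find that if $f\in L^2$ is continuous and $\int\|\wt f\|\,d\omega<\infty$, then
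\begin{equation}\label{inv}
f(x)=\int\langle\wt f,\pi_\lambda(x)\Phi\rangle\,d\omega,\qquad x\in\He^n .
\end{equation}
If $f\in L^1$ is radial, that is, depends only on $|z|$ and $t$, then $\wh f(\lambda)$ is a function of $H(\lambda)$. In particular it is diagonal in the Hermite basis.

\subsection{The sublaplacian}
The operator
$$\Ls=-\sum_{j=1}^n\Big((\partial_{a_j}+\tfrac12b_j\partial_t)^2+(\partial_{b_j}-\tfrac12a_j\partial_t)^2\Big)$$
is left invariant, and homogeneous of degree $2$ under $(z,t)\mapsto(rz,r^2t)$. For $f\in C_c^\infty$, integration by parts gives
\begin{equation}\label{mult}
\wt{\Ls f}=h\wt f .
\end{equation}
Since $\Ls$ is essentially self-adjoint on $C_c^\infty$ \cite[\S3]{F}, this identity holds $\omega$-almost everywhere for every smooth $f$ with $f,\Ls f\in L^2$.

\subsection{Carleman's criterion}
We use the classical uniqueness theorem for the Stieltjes moment problem \cite[Theorem 4.3]{Sch}.

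\begin{thm}[Carleman]\label{carleman}
Let $\sigma$ be a positive measure on $[0,\infty)$ whose moments $s_m=\int s^m\,d\sigma(s)$, $m\ge0$, are finite and satisfy $\sum_{m\ge1}s_m^{-1/(2m)}=\infty$. Then no other positive measure on $[0,\infty)$ has the same moments.
\end{thm}

\section{Chernoff's theorem on the Heisenberg group}

Fix $x=(z,t)\in\He^n$ with $z=a+ib$, and put $D=i\lambda(t+a\cdot\xi)+b\cdot\nabla_\xi$. This operator generates the unitary group $\pi_\lambda(rx)$, so that
\begin{equation}\label{gen}
\frac{d^k}{dr^k}\,\pi_\lambda(rx)\Phi=\pi_\lambda(rx)D^k\Phi .
\end{equation}

\begin{lem}\label{entire}
For $k\ge1$ we have $\|D^k\Phi\|\le\big((|z|+|t|)\sqrt k\,(1+h)\big)^k$.
\end{lem}

\begin{proof}
The span $E_l$ of $\{\Phi_\beta^\lambda:|\beta|\le l\}$ consists of the polynomials of degree at most $l$ multiplied by $e^{-|\lambda||\xi|^2/2}$. Hence $DE_l\subset E_{l+1}$. Let $\varphi\in E_l$ with $l<|\alpha|+k$. Since $|\lambda|\le h$,
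$$\|\lambda\xi\varphi\|^2+\|\nabla\varphi\|^2=\langle H(\lambda)\varphi,\varphi\rangle\le(2l+n)|\lambda|\,\|\varphi\|^2\le2kh\|\varphi\|^2 .$$
Therefore
$$\|D\varphi\|\le\big(|z|\sqrt{2kh}+|t|h\big)\|\varphi\|\le(|z|+|t|)\sqrt k\,(1+h)\|\varphi\| .$$
Apply this to $\varphi=\Phi,D\Phi,\dots,D^{k-1}\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chernoff}]
Suppose that $f\ne0$, and normalise it so that $\|f\|_2=1$. We show that $f(x)=0$. As $x$ is arbitrary, this is a contradiction.

Fix $k\ge0$ and put $v_k=\langle\wt f,D^k\Phi\rangle$. By Lemma \ref{entire}, $h^m\|\wt f\|\,\|D^k\Phi\|$ is at most a constant, independent of $m$, times
$$\big(h^{2m}\|\wt f\|\big)^{1/2}\cdot\big((1+h)^{2k+n+2}\|\wt f\|\big)^{1/2}\cdot(1+h)^{-(n+2)/2}.$$
Apply H\"older's inequality with exponents $4,4,2$. By \eqref{mult} and \eqref{weyl},
\begin{equation}\label{mom}
\int h^m\|\wt f\|\,\|D^k\Phi\|\,d\omega\le A_k\|\Ls^{2m}f\|_2^{1/2},\qquad m\ge0,
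\end{equation}
where $A_k$ does not depend on $m$.

The number $\|\Ls^mf\|_2^{1/m}$ is the $L^{2m}$ norm of $h$ for the probability measure $\|\wt f\|^2d\omega$. So the terms of the divergent series $\sum\|\Ls^mf\|_2^{-1/(2m)}$ are nonincreasing, and the terms of even index already have infinite sum. With \eqref{mom} this gives
\begin{equation}\label{car}
\sum_{m=1}^\infty\Big(\int h^m|v_k|\,d\omega\Big)^{-1/(2m)}\ge\sum_{m=1}^\infty A_k^{-1/(2m)}\|\Ls^{2m}f\|_2^{-1/(4m)}=\infty .
\end{equation}

By \eqref{gen} and \eqref{mom}, we may apply \eqref{inv} to $\Ls^mf$ at the point $rx$ and differentiate $k$ times under the integral. Every derivative of $f$ vanishes at $0$, so
$$\int h^mv_k\,d\omega=\frac{d^k}{dr^k}\Big|_{r=0}(\Ls^mf)(rx)=0,\qquad m\ge0 .$$
Thus the images under $h$ of the three positive measures
$$|v_k|\,d\omega,\qquad(|v_k|+\Re v_k)\,d\omega,\qquad(|v_k|+\Im v_k)\,d\omega$$
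have the same moments. By \eqref{car} and Theorem \ref{carleman}, these images coincide. Hence
\begin{equation}\label{cut}
\int_{\{h\le R\}}\langle\wt f,D^k\Phi\rangle\,d\omega=0\qquad\text{for all }R>0,\ k\ge0 .
\end{equation}

Now fix $R$. On $\{h\le R\}$, Taylor's formula, \eqref{gen} and Lemma \ref{entire} give
$$\Big\|\pi_\lambda(x)\Phi-\sum_{k<N}\frac{D^k\Phi}{k!}\Big\|\le\frac{\|D^N\Phi\|}{N!}\le\frac{\big((|z|+|t|)\sqrt N\,(1+R)\big)^N}{N!},$$
which tends to $0$ as $N\to\infty$. Since $\int\|\wt f\|\,d\omega<\infty$ by \eqref{mom}, it follows from \eqref{cut} that
$$\int_{\{h\le R\}}\langle\wt f,\pi_\lambda(x)\Phi\rangle\,d\omega=0 .$$
Letting $R\to\infty$ and using \eqref{inv}, we obtain $f(x)=0$.
\end{proof}

\section{Ingham's theorem on the Heisenberg group}

In this section $u=\sqrt h$. The next proposition contains Theorem \ref{ingham}(a), and it also supplies the mollifiers for part (b).

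\begin{prop}\label{bump}
Let $I(\Theta)<\infty$ and $\varepsilon>0$. There is a nonnegative $F\in C_c^\infty(\He^n)$, supported in $B_\varepsilon$ and of integral $1$, such that $\wh F(\lambda)\Phi=\gamma\,\Phi$ for scalars $\gamma=\gamma(\lambda,\alpha)$ satisfying
$$|\gamma|\le Ce^{-u\Theta(u)} .$$
\end{prop}

\subsection{Construction of $F$}
We may assume that $0<\Theta\le1$. Indeed, a bound for the function $\min\{1,\Theta(t)+(1+t)^{-1}\}$ implies the bound for $\Theta$ with a larger $C$.

Choose a smooth radial $\phi\ge0$ of integral $1$, supported in $B_1$. Put
$$\phi_r(z,t)=r^{-2n-2}\phi(z/r,t/r^2),\qquad A=\|\Ls\phi\|_1,\qquad r_j=\sqrt{eA}\;\frac{\Theta(j)}{j}.$$
Since $I(\Theta)<\infty$, there is $J\ge1$ with $\sum_{j\ge J}r_j\le\varepsilon/2$. The probability measures with densities $\phi_{r_J}*\dots*\phi_{r_N}$, $N\ge J$, are then supported in the compact set $B_{\varepsilon/2}$. A subsequence converges weakly to a probability measure $\nu$ on this set. Define $F=\nu*\phi_{\varepsilon/2}$. This function is smooth and nonnegative, is supported in $B_\varepsilon$, and has integral $1$.

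\subsection{Decay of the Fourier transform of $F$}
Since $\phi_r$ is radial, $\wh{\phi_r}(\lambda)\Phi=\gamma_r\Phi$ for scalars $\gamma_r=\gamma_r(\lambda,\alpha)$. By \eqref{mult} and homogeneity,
\begin{equation}\label{factor}
|\gamma_r|\le\|\phi_r\|_1=1,\qquad u^2|\gamma_r|=\|\wt{\Ls\phi_r}\|\le\|\Ls\phi_r\|_1=A/r^2 .
\end{equation}
The matrix coefficients of $\pi_\lambda$ are continuous, so along the chosen subsequence the Fourier transforms converge entry by entry to $\wh\nu(\lambda)$. Hence $\wh F(\lambda)$ is diagonal, and its entry $\gamma$ is a limit of products $\gamma_{r_J}\cdots\gamma_{r_N}\gamma_{\varepsilon/2}$. Every factor has modulus at most $1$.

Suppose that $J\le j\le u\Theta(u)$. Then $j\le u$, so $u\Theta(j)\ge u\Theta(u)\ge j$, that is, $ur_j\ge\sqrt{eA}$. Now \eqref{factor} gives $|\gamma_{r_j}|\le1/e$. There are at least $u\Theta(u)-J$ such indices $j$. Therefore $|\gamma|\le e^Je^{-u\Theta(u)}$, and Proposition \ref{bump} is proved.\qed

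\subsection{Proof of Theorem \ref{ingham}}
(a) For the function $F$ of Proposition \ref{bump}, the operator $\wh F(\lambda)^*\wh F(\lambda)$ is diagonal with entries $|\gamma|^2\le C^2e^{-2u\Theta(u)}$. This is \eqref{decay}.

(b) A left translation of $f$ does not change $\wh f(\lambda)^*\wh f(\lambda)$. So we may assume that $f$ vanishes on $B_{2\varepsilon}$ for all small $\varepsilon$. Fix such an $\varepsilon$. Let $F$ be given by Proposition \ref{bump} for the function $(1+t)^{-1/2}$ in place of $\Theta$, so that $|\gamma|\le Ce^{-\sqrt u}$.

The function $g=f*F$ is smooth and vanishes on $B_\varepsilon$, and $\Ls^mg=f*\Ls^mF\in L^2$ for all $m\ge0$. Testing \eqref{decay} on $\Phi$ gives
$$\|\wt g\|=|\gamma|\,\|\wt f\|\le Ce^{-u\Theta(u)-\sqrt u}.$$
Put $\theta_m=\Theta(m^4)$, which is positive because $I(\Theta)=\infty$. Let $m\ge1$ be so large that $\theta_m\le1$. For $u\le m^4$ we have
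$$u^{2m}e^{-u\Theta(u)}\le u^{2m}e^{-u\theta_m}\le(2m/\theta_m)^{2m}.$$
For $u\ge m^4$ we have
$$u^{2m}e^{-\sqrt u/2}\le\exp\big(2u^{1/4}\log u-\sqrt u/2\big),$$
which is bounded by an absolute constant. In both cases
$$h^m\|\wt g\|\le C(2m/\theta_m)^{2m}e^{-\sqrt u/2},$$
with $C$ independent of $m$. By \eqref{weyl}, $e^{-\sqrt u/2}$ belongs to $L^2(\omega)$. Hence $\|\Ls^mg\|_2\le C(2m/\theta_m)^{2m}$, and so $\|\Ls^mg\|_2^{-1/(2m)}\ge c\,\theta_m/m$ for some $c>0$ and all large $m$. Moreover,
$$\sum_{m=1}^\infty\frac{\theta_m}{m}\ge\int_1^\infty\frac{\Theta(y^4)}{y}\,dy=\frac{I(\Theta)}{4}=\infty .$$
Theorem \ref{chernoff} now gives $f*F=0$. As $\varepsilon\to0$, the functions $F$ form an approximate identity, and we conclude that $f=0$.\qed

\end{document}
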